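# Exact asymptotics for the distribution of first hitting times of random walks on random regular graphs, at all times and all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail distribution of the first hitting time of random walks (RWs) and non-backtracking random walks (NBWs) on a single random regular graph (RRG) of size $N$ and degree $c$. The result has relative error $o(1)$ and is proved for every time $t\le N$ and every degree $3\le c\le N-1$. The tail equals an explicit product, multiplied by a factor that depends on the graph. This factor tends to $1$ if and only if $t/(cN)\to0$. Otherwise it stays random, and we express it through the numbers of short cycles. It follows that the geometric–Rayleigh formula of Tishby, Biham and Katzav is asymptotically exact precisely for $t=o(N^{2/3})$. The main tool is a second moment estimate for long paths that is uniform in their length and in the degree.

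*Keywords:* random regular graph, random walk, first hitting time, self-avoiding walk, self-averaging, short cycles.

## 1. Introduction

A random walk on a network traces a self-avoiding path until it steps onto a node that it has seen before. The time $T$ of this step is known as the first hitting time, the first intersection length or the self-intersection time [1–4]. It is a network version of the birthday problem, and it connects RWs with the enumeration of self-avoiding walks [5]. The path ends either by backtracking or by retracing, that is, by closing a cycle.

Tishby, Biham and Katzav studied $T$ on Erdős–Rényi networks [3] and then on RRGs [1]. For RRGs they estimated the retracing probability by counting unused edge ends. An expansion for short times gave

$$P(T>t)\simeq\Big(1-\frac1c\Big)^{t-2}\exp\Big[-\frac{(t-2)(t-3)}{2\alpha^2}\Big],\qquad \alpha^2=\frac{cN}{c-2}.\tag{1}$$

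This approximation was tested by simulation. It leaves open how long (1) remains accurate, what replaces it afterwards, and whether a single network follows the ensemble average.

Recent rigorous work has concentrated on the order of magnitude of $T$. Dozier and Sapir [6] showed that closed non-backtracking loops on an RRG of fixed degree begin to self-intersect at length of order $\sqrt N$. Dozier [7] proved that on every regular graph of fixed degree $c\ge3$ an NBW of length $t\gg\sqrt N$ is likely to self-intersect. Bencs et al. [8] obtained birthday-type bounds that cover regular graphs with a spectral gap.

The late-time tail is related to counts of large subgraphs. For fixed degree, the small subgraph conditioning method of Robinson and Wormald [9] gives the limit law for Hamilton cycles (Janson [10]), for long cycles (Garmo [11]) and for $k$-factors (Adler and Haber [12]). For slowly growing degree, Johnson and Paquette [13] treated Hamilton cycles in the pairing model, and Gao [14] treated perfect matchings. Over a wide range of larger degrees, Hamilton cycles have been counted up to subexponential factors [15].

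In this paper we obtain the tail of $T$ on a single RRG, to within a factor $1+o(1)$, with no restriction on the time or the degree. For fixed degree and $t$ proportional to $N$, the result is the counterpart for paths of Garmo's theorem, which is the closest earlier result, and we use the same conditioning method. The main new step is a second moment estimate that is uniform in both $t$ and $c$.

Secs. 2 and 3 define the graph and the walks, and Sec. 4 states the result. Sec. 5 bounds the second moment. Secs. 6 and 7 complete the proof for fixed and for growing degree. Sec. 8 compares the result with (1). A discussion and a summary follow in Secs. 9 and 10.

## 2. The random regular graph

Let $G$ be uniform among the simple $c$-regular graphs on $N$ labelled nodes, with $cN$ even. The symbols $\mathbb P$ and $\mathbb E$ refer to the random graph. We write $b=c-1$ and $M=cN/2$, and $(z)_i$ is the falling factorial.

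In the *pairing model* each node is a cell of $c$ points, and the $2M$ points are paired uniformly at random. Any $i$ given disjoint pairs are present with probability

$$\pi_i=\frac1{(2M-1)(2M-3)\cdots(2M-2i+1)}.$$

Conditioned on being simple, the resulting multigraph has the law of $G$. For fixed $c$, the numbers $C_1,C_2,\dots$ of cycles of lengths $1,2,\dots$ converge jointly to independent Poisson variables with means $\mu_i=b^i/(2i)$ [16]. The multigraph is simple when $C_1=C_2=0$.

We also use the fact that a hypergeometric variable has the law of a sum of independent Bernoulli variables [17].

All limits are taken as $N\to\infty$ along arbitrary sequences $c(N)$, $t(N)$. In the proofs we may therefore pass to subsequences on which $t/N$, $c/N$ and $1/c$ converge.

## 3. The random walk model

The walk starts from a uniformly random node at time $1$. The RW moves to a uniformly random neighbour. The NBW does the same, but excludes the node it has just left. We write $P_G$ for probabilities over the walk on a given graph.

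Let $Z_t$ be the number of unoriented paths with $t$ nodes in $G$. Each oriented path has probability $1/(Ncb^{t-2})$ for the NBW and $1/(Nc^{t-1})$ for the RW. Hence, for $2\le t\le N$,

$$P_G^{\rm NBW}(T>t)=Q_t:=\frac{2Z_t}{Ncb^{t-2}},\qquad P_G^{\rm RW}(T>t)=\Big(1-\frac1c\Big)^{t-2}Q_t.\tag{2}$$

The geometric factor in (1) is thus exact, and it remains to find $Q_t$.

## 4. The distribution of first hitting times

Put $m=t-1$. In the pairing model, let $Z$ count the sets of $m$ pairs that form a path with $t$ nodes. Then $\mathbb EZ=\frac12(N)_t\,c^tb^{t-2}\pi_m$, so that

$$\frac{2\,\mathbb EZ}{Ncb^{t-2}}=\Pi_t:=\prod_{i=1}^{t-1}\frac{c(N-i)}{cN-2i+1}.$$

With $x=t/N$, define

$$\kappa=\frac{c-2bx}{c-2x}\in[-1,1],\qquad\delta_i=\frac{\kappa^i-1}{b^i},\qquad \overline Q_t=\exp\Big[\frac{1-\kappa}2+\frac{1-\kappa^2}4\Big]\Pi_t.\tag{3}$$

**Theorem 1.** *Let $3\le c\le N-1$ and $2\le t\le N$ depend on $N$ in any way.*

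*(a) $\mathbb EQ_t=(1+o(1))\overline Q_t$.*

*(b) If $t/(cN)\to0$, then $\mathbb E(Q_t/\overline Q_t-1)^2\to0$.*

*(c) Suppose that $c$ is fixed and $t/N\to x$. Evaluate $\delta_i$ at this limit, and put*

$$W_r=\prod_{i=3}^r(1+\delta_i)^{C_i(G)}e^{-\mu_i\delta_i}.$$

*Then $\lim_{r\to\infty}\limsup_{N\to\infty}\mathbb E(Q_t/\overline Q_t-W_r)^2=0$. Consequently $Q_t/\overline Q_t$ converges in distribution to the infinite product $W$ in which the $C_i$ are independent Poisson variables with means $\mu_i$. The limit is almost surely positive and has mean $1$. Its variance is $\exp(\sum_{i\ge3}\mu_i\delta_i^2)-1$, which is nonzero when $x>0$.*

Every sequence $(c,t)$ has a subsequence covered by (b) or (c). In particular, the tail is self-averaging if and only if $t/(cN)\to0$.

When $N-t\to\infty$, Stirling's formula gives

$$\overline Q_t=(1+o(1))\frac{1-2x/c}{\sqrt{1-x}}\exp\Big[\frac{1-\kappa}2+\frac{1-\kappa^2}4-N\Phi(x)\Big],\tag{4}$$

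where

$$\Phi(x)=(1-x)\ln(1-x)-\Big(\frac c2-x\Big)\ln\Big(1-\frac{2x}c\Big)=\sum_{i\ge1}\frac{1-(2/c)^i}{i(i+1)}\,x^{i+1}.\tag{5}$$

For all $t\le N$ it gives $\overline Q_t=N^{O(1)}e^{-N\Phi(x)}$.

## 5. The second moment in the pairing model

**Proposition 2.** *For arbitrary $c(N)$ and $t(N)$ as in Theorem 1,*

$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le R+o(1),\qquad R=\frac{b-\kappa}{\sqrt{(b-1)(b-\kappa^2)}}=\exp\Big(\sum_{i\ge1}\mu_i\delta_i^2\Big).$$

The two expressions for $R$ agree by the series for the logarithm. Note that $R\ge1$, and that $R\to1$ when $c\to\infty$.

If $t\le N^{0.4}$, then $Z\le Ncb^{t-2}/2$ and $\Pi_t\to1$, which proves the proposition. From now on $t>N^{0.4}$.

### 5.1 Pairs of paths

A *support* consists of two points in each of $t-2$ interior cells and one point in each of two end cells. It can be paired into a path in $(m-1)!\,2^{m-1}$ ways. For independent uniform supports $S,S'$ we have

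$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}=\mathbb EL,\qquad L=\frac{\mathbb P(\text{both are paired into paths}\mid S,S')}{[(m-1)!\,2^{m-1}\pi_m]^2}.$$

Let $n_1$ and $n_2$ count the cells with one and with two points of $S\cap S'$, and let $K=n_1+2n_2$. The common points must be paired among themselves without forming a cycle. Thus $L=0$ unless $K=2k$ and $n_1=2j$ are even.

The common pairs then form $j$ segments. We match the $2j$ segment ends and insert the other $k-j$ cells, ordered and oriented. This can be done in

$$A_{j,k}=(2j-1)!!\;2^{k-j}\frac{(k-1)!}{(j-1)!}$$

ways, with $A_{0,0}=1$ and $A_{0,k}=0$ for $k>0$.

Put $\ell=m-k$. Contracting the segments turns each support into $\ell+1$ units. For $\ell\ge1$ the number of ways to complete it to a path is either $0$ or $(\ell-1)!\,2^{\ell-1}$. Therefore

$$L\le A_{j,k}\Big[\frac{(\ell-1)!\,2^{\ell-1}}{(m-1)!\,2^{m-1}}\Big]^2\frac{\pi_{2m-k}}{\pi_m^2}.\tag{6}$$

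Let $\omega_i=(2i-1)!!/(2^i(i-1)!)$, with $\omega_0=0$. This sequence increases and is asymptotic to a constant times $\sqrt i$. With $k'=M-k-2\ell$, the bound (6) reads

$$L\le\frac{\omega_j}{\omega_k}\frac{\omega_m^2}{\omega_\ell^2}\Lambda,\qquad\Lambda=\frac{(2k-1)!!\,[(2\ell-1)!!]^2\,(2k'-1)!!\,(2M-1)!!}{[(2m-1)!!\,(2M-2m-1)!!]^2}.\tag{7}$$

For $k=0$ the first ratio is replaced by $1$. For $\ell=0$ one has $L=2\omega_m\Lambda$.

Write $(2i-1)!!=\gamma_i(2i/e)^i$, where $\gamma_i$ is bounded away from $0$ and tends to $\sqrt2$. Then

$$\Lambda=\gamma\,e^{M\tilde I},\tag{8}$$

where $\tilde I$ is the mutual information of the $2\times2$ table $(k,\ell;\ell,k')/M$. The factor $\gamma$ is bounded, and it tends to $\sqrt2$ when $k,\ell,k'\to\infty$.

To remove the end cells, let $K^\circ$ count the common points in cells that are interior to both supports. Then $0\le K-K^\circ\le4$. Put

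$$\xi=\frac{t-2}N,\qquad q=\frac{2\xi}c,\qquad p=1-q\ge\frac13,\qquad\lambda=cNq^2.$$

For a possible value $y$ of $K^\circ$, let $I(y)$ be the mutual information of the table

$$u_{11}=\frac y{cN},\qquad u_{01}=u_{10}=q-u_{11},\qquad u_{00}=1-2q+u_{11}.$$

A bounded change in $z\le N^2$ changes $z\ln z$ by $O(\ln N)$. Hence (7) and (8) give

$$L\le N^{O(1)}e^{MI(K^\circ)}.\tag{9}$$

Finally, two independent uniform pairs of points in one cell have $0$, $1$ or $2$ common points with probabilities

$$a_0=\frac{(c-2)(c-3)}{cb},\qquad a_1=\frac{4(c-2)}{cb},\qquad a_2=\frac2{cb}.$$

### 5.2 Atypical overlaps

**Lemma 3.** *There is an absolute constant $\eta>0$ such that*

$$\mathbb P(K^\circ=y)\le(N+1)^2\exp\big[-MI(y)-\eta(\sqrt y-\sqrt\lambda)^2\big].$$

*Proof.* Form two independent random sets of points. In each set, every cell independently contributes a uniform pair with probability $\xi$, and nothing otherwise. With probability at least $(N+1)^{-2}$ both sets use exactly $t-2$ cells. Given this event, they have the law of the interiors of $S$ and $S'$.

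Give a point the weight $g_{00}=\sqrt{u_{00}}/p$, $g_{01}=\sqrt{u_{01}/(pq)}$ or $g_{11}=\sqrt{u_{11}}/q$ according as it lies in neither, one or both of the sets. If both sets use $t-2$ cells and they share $y$ points, the product of all the weights is $e^{MI(y)}$. Hence

$$\mathbb P(K^\circ=y)\le(N+1)^2e^{-MI(y)}\Psi^N,$$

where the mean weight of a cell is

$$\Psi=g_{00}^{c-4}\Big[(1-\xi)^2g_{00}^4+2\xi(1-\xi)g_{00}^2g_{01}^2+\xi^2\big(a_0g_{01}^4+a_1g_{00}g_{11}g_{01}^2+a_2g_{00}^2g_{11}^2\big)\Big].$$

We may assume $u_{00}>0$, since the bound on $\Psi$ below extends by continuity. Put $h=c/2$, so that $\xi=hq$, and

$$\varepsilon=\frac{u_{11}-q^2}{p^2},\qquad D=\frac{(\sqrt{u_{00}u_{11}}-u_{01})^2}{p^2},\qquad\tau=\frac{\sqrt{u_{00}u_{11}}+u_{01}}p.$$

Since $u_{00}u_{11}-u_{01}^2=u_{11}-q^2$, we have $\varepsilon^2=\tau^2D$. Also $p\tau\le\sqrt{u_{11}}+q$, so $D\ge(\sqrt{u_{11}}-q)^2$. It is therefore enough to show that $\Psi\le e^{-\eta cD}$.

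We have $g_{00}^2=1+\varepsilon$ and $g_{01}^2=1-\varepsilon p/q$. The last parenthesis in $\Psi$ equals

$$g_{01}^4+\frac{g_{00}^2g_{11}^2-g_{01}^4}h-\Big(1-\frac1b\Big)\frac{(g_{00}g_{11}-g_{01}^2)^2}h=g_{01}^4+\frac{\varepsilon-(1-1/b)D}{hq^2}.$$

The square bracket is thus $(1-(h-1)\varepsilon)^2+h\varepsilon-h(1-1/b)D$. This gives

$$\Psi=(1+\varepsilon)^{h-2}\Big[1-(h-2)\varepsilon-(h-1)\Big(\frac cb-(h-1)\tau^2\Big)D\Big].\tag{10}$$

By the Cauchy–Schwarz inequality, $\tau^2\le q/p\le1/(h-1)$.

*The case $c\ge4$.* Applying $1+z\le e^z$ to both factors of (10) gives

$$\Psi\le\exp\big[-(h-1)\big(c/b-(h-1)\tau^2\big)D\big]\le e^{-D/3}.$$

The second bound suffices for $c<18$, and the first suffices whenever $(h-1)\tau^2\le1/2$.

Suppose that $c\ge18$ and $(h-1)\tau^2>1/2$. Then $\varepsilon>0$, because $\varepsilon\le0$ would imply $\tau\le2q/p\le2/(h-1)$. With $z=(h-2)\varepsilon$, equation (10) yields $\Psi\le e^z(1-z)\le e^{-z^2/2}$. Since $z^2\ge(h-2)^2D/(2h-2)$, this suffices.

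*The case $c=3$.* Put $s=\sqrt{1+\varepsilon}\le\sqrt3$. Using $1+\varepsilon/2=s+\varepsilon^2/(2(1+s)^2)$, equation (10) becomes

$$\Psi=1-\frac D{4s}\Big[3-\tau^2\Big(1+\frac2{(1+s)^2}\Big)\Big].$$

Here $u_{11}=1-2p+p^2s^2$ and $\tau=1+s(1-2p)/(\sqrt{u_{11}}+ps)$. If $p\ge1/2$, then $\tau\le1$. If $1/3\le p<1/2$, then $1/(1-2p)\ge3$ and $p/(1-2p)\ge1$. In both cases

$$\tau\le\bar\tau(s):=1+\frac s{s+\sqrt{3+s^2}}.$$

Hence $\Psi\le1-D\varphi(s)/4$, where $\varphi(s)=[3-\bar\tau^2(1+2(1+s)^{-2})]/s$.

Put $z=s/(1+s)$. Since $\sqrt{3+s^2}\ge(3+s)/2$, we have $\bar\tau\le1+2z/3$. Therefore, for $s>0$,

$$s\varphi(s)\ge3-\big(1+\tfrac23z\big)^2(3-4z+2z^2)=2z^2-\tfrac89(z^3+z^4)>0.$$

Moreover $\varphi(0+)=4-2\sqrt3>0$. By continuity $\varphi$ is bounded away from zero on $(0,\sqrt3]$. ∎

Together with (9), the lemma gives

$$\mathbb E\big[L;\ |\sqrt{K^\circ}-\sqrt\lambda|\ge N^{1/200}\big]\to0.\tag{11}$$

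### 5.3 Large mean overlap

Suppose that $\lambda\ge N^{0.1}$. By (11) we may restrict to $|K^\circ-\lambda|\le\lambda^{0.6}$. Put $\zeta=(K^\circ-\lambda)/(p\sqrt\lambda)$.

In this range Taylor's formula gives $M\tilde I=\zeta^2/4+o(1)$, since the cubic term is $O(\lambda^{1.8}/\lambda^2)$. Also $\ell/m=p+o(1)$ and $k,\ell,k'\to\infty$. Thus

$$L\le(1+o(1))\,\mathbf 1_{\{K\text{ even}\}}\frac{\omega_j}{\omega_k}\frac{\sqrt2}p\,e^{\zeta^2/4}.\tag{12}$$

The number $\nu$ of common interior cells is hypergeometric, with mean $N\xi^2$ and variance $N^2\xi^2(1-\xi)^2/(N-1)$. We have $K^\circ=Y_1+\dots+Y_\nu$, where the $Y_i$ are independent with law $(a_0,a_1,a_2)$. By the Bernoulli representation of $\nu$, the variable $K^\circ$ has the law of a sum of independent variables with values in $\{0,1,2\}$. Its mean is $\lambda$, and its variance is

$$\lambda\Big[\frac{(c-2)^2}{cb}+\frac{4(1-\xi)^2}c+O(1/N)\Big]=(1+o(1))\,\lambda p^2\Big(1+\frac{\kappa^2}b\Big).$$

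In the last step we used $\kappa=(1-bq)/p+o(1)$.

So $\zeta$ is asymptotically normal with variance $1+\kappa^2/b\le3/2$. In our range Bernstein's inequality gives $\mathbb P(|\zeta|\ge z)\le2e^{-z^2/(3+o(1))}$. This makes the right side of (12) uniformly integrable.

The number $n_1$ has mean $\lambda(1-1/b)+O(1)$ and variance $O(\lambda)$. Hence $\omega_j/\omega_k-\sqrt{1-1/b}\to0$ in probability.

It remains to treat the parity. Since $2/c\le a_1\le2/3$, for fixed $\theta$ and large $N$ we have

$$\big|\mathbb E(-1)^{Y_1}e^{i\theta Y_1/(p\sqrt\lambda)}\big|\le|1-2a_1|+\frac{4|\theta|}{cp\sqrt\lambda}\le1-\frac1c.$$

Condition on everything except the points chosen in the common interior cells. This gives $|\mathbb E(-1)^Ke^{i\theta\zeta}|\le\mathbb E(1-1/c)^\nu$. The right side tends to $0$, because $\nu/c\to\infty$ in probability. The parity of $K$ is therefore asymptotically uniform and independent of $\zeta$.

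Taking expectations in (12), we obtain

$$\mathbb EL\le\frac12\sqrt{1-\frac1b}\;\frac{\sqrt2}p\Big(1-\frac{1+\kappa^2/b}2\Big)^{-1/2}+o(1)=R+o(1),$$

where we used $b-\kappa=(1+o(1))(b-1)/p$.

### 5.4 Small mean overlap

Suppose that $\lambda<N^{0.1}$. By (11) we may restrict to $k=O(N^{0.1})$. Since $t>N^{0.4}$, the quantities $k^2/t$, $k\lambda/t$ and $\lambda^2/t$ all tend to zero. Using $\pi_i=(2M)^{-i}\exp[i^2/(2M)+O(i^3/M^2)]$ in (6), we find

$$L\le(1+o(1))A_{j,k}\lambda^{-k}e^{\lambda/2}.\tag{13}$$

We next bound the law of $(n_1,n_2)$. Fix $S'$ and put $n=n_1+n_2$. The cells with common points can be chosen in at most $t^n/(n_1!\,n_2!)$ ways. They all belong to $S$ with probability at most $(t/N)^n$. They then have the required overlaps with probability at most $a_1^{n_1}a_2^{n_2}$. This also covers end cells, because $2/c\le a_1$.

Given these events, the number $\nu'$ of further common interior cells is hypergeometric with mean at least $(t-n-2)^2/N$. They contain no common point with probability $\mathbb Ea_0^{\nu'}\le e^{-(1-a_0)\mathbb E\nu'}$. Hence

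$$\mathbb P(n_1,n_2)\le(1+o(1))\,e^{-\lambda(1-1/(2b))}\frac{[\lambda(1-1/b)]^{n_1}}{n_1!}\frac{[\lambda/(2b)]^{n_2}}{n_2!}.$$

Multiply by (13) and sum over $n_1=2j$ and $n_2=k-j$. Since $\sum_{k\ge j}\binom{k-1}{j-1}b^{j-k}=(1-1/b)^{-j}$, the result is

$$\mathbb EL\le e^{-\lambda(1-1/b)/2}\sum_{j\ge0}\frac{[\lambda(1-1/b)/2]^j}{j!}+o(1)=1+o(1).$$

This completes the proof of Proposition 2. ∎

## 6. Networks of fixed degree

Let $c$ be fixed and $t/N\to x$, and put $p=1-2x/c$. Weighting the pairing model by $Y=Z/\mathbb EZ$ is equivalent to fixing one path $H$ and pairing the remaining $(p+o(1))cN$ points uniformly.

A cycle must contain at least one new pair, and each new pair has probability $(1+o(1))/(pcN)$. Between consecutive new pairs, the cycle either crosses a single cell or follows a stretch of $H$. After division by $pcN$, the numbers of oriented choices tend to

$$\beta_0=\frac{(1-x)cb+x(c-2)(c-3)}{pc},\qquad\beta_1=\frac{2x(c-2)^2}{pc},$$

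where $\beta_1$ applies to each length of the stretch.

We sum over the patterns that specify which edges of the cycle lie in $H$, omitting the pattern in which all of them do. The transfer matrix $\mathsf T=\begin{pmatrix}\beta_0&\beta_1\\1&1\end{pmatrix}$ has trace $b+\kappa$ and determinant $b\kappa$. The weighted mean of $C_i$ therefore tends to

$$\frac{\operatorname{Tr}\mathsf T^i-1}{2i}=\frac{b^i+\kappa^i-1}{2i}=\mu_i(1+\delta_i).$$

The joint factorial moments factorize. Indeed, disjoint cycles contribute the product of the means. A union of overlapping cycles has more edges than nodes. Each of its maximal pieces of $H$ (single nodes included) can be placed in $O(N)$ ways, and each new pair costs $O(1/N)$, so it contributes $O(1/N)$. Under the weighted law, the $C_i$ thus converge to independent Poisson variables with means $\mu_i(1+\delta_i)$.

We now follow [9, 10]. Let $\widetilde W_r=\prod_{i=1}^r(1+\delta_i)^{C_i}e^{-\mu_i\delta_i}$, which is bounded because $-1\le\delta_i\le0$. The two Poisson limits show that $\mathbb E\,Y\widetilde W_r$ and $\mathbb E\widetilde W_r^2$ both tend to $\exp(\sum_{i\le r}\mu_i\delta_i^2)$. By Proposition 2,

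$$\limsup_N\mathbb E(Y-\widetilde W_r)^2\le R-\exp\Big(\sum_{i\le r}\mu_i\delta_i^2\Big),$$

and the right side tends to $0$ as $r\to\infty$.

The event $C_1=C_2=0$ has probability bounded away from zero. On this event $Y=Q_t/\Pi_t$ and

$$\widetilde W_r=\exp\Big[\frac{1-\kappa}2+\frac{1-\kappa^2}4\Big]W_r.$$

This proves the first assertion of (c). It implies (a), because $\mathbb EW_r\to1$. It implies (b), because $W_r=1$ when $x=0$.

With independent Poisson variables in place of the $C_i$, the products $W_r$ form an $L^2$-bounded martingale. Its limit has the stated mean and variance. The series for $\ln W$ converges almost surely, since $|\delta_i|\le1/4$ for $i\ge3$ and $\sum\mu_i\delta_i^2<\infty$. Hence $W>0$.

## 7. Networks of growing degree

When $c\to\infty$ the pairing is rarely simple, so we compare the two models one subgraph at a time.

### 7.1 The probability of a subgraph

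The following estimate follows from McKay's formulas for $c=o(N^{1/3})$ [18] and for dense graphs [19]. For the remaining degrees we compare edge probabilities and normalize by their sum, in the spirit of Liebenau and Wormald [20].

**Lemma 4.** *Let $c\to\infty$. Uniformly over graphs $F$ on the $N$ nodes with degrees $f_i\le4$ and $|F|$ edges,*

$$\mathbb P(F\subset G)=(1+o(1))\,e^{\chi(F)}\,\pi_{|F|}\prod_i(c)_{f_i},\qquad\chi(F)=\frac{\sum_if_i^2}{2N}-\frac{|F|^2}{N^2}.$$

*Proof.* Expanding the falling factorials shows that the claim is equivalent to

$$\mathbb P(F\subset G)=(1+o(1))\frac{\big(\binom N2\big)_{|F|}}{(M)_{|F|}}\prod_i\frac{(c)_{f_i}}{(N-1)_{f_i}}.\tag{14}$$

If $\varrho=c/(N-1)$ is bounded away from $0$, the right side equals

$$\varrho^{|F|}\exp\Big[\frac{1-\varrho}\varrho\Big(\frac{|F|}N-\frac{\sum_if_i^2}{2N}+\frac{|F|^2}{N^2}\Big)+o(1)\Big].\tag{15}$$

For $\varrho$ bounded away from $0$ and $1$, and $F$ of bounded degree, the statement that $\mathbb P(F\subset G)$ equals (15) is the regular case of McKay's subgraph theorem [19, Sec. 2].

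It remains to treat $d=\min(c,N-1-c)=o(N)$, with $d\ge1$. Let $\Gamma$ be $G$ if $d=c$, and its complement otherwise. Condition on $F\subset G$. Call a pair of nodes *free* if it is not in $F$, and let $p_{uv}$ be the probability that the free pair $uv$ is an edge of $\Gamma$. We shall add the edges of $F$ one at a time. The estimates below also show that each conditioning event has positive probability.

*A crude bound.* We have $p_{uv}\le2d/N$, even after conditioning on $O(d)$ further edges of $\Gamma$. To see this, choose an unconstrained oriented edge $yz$ that avoids $u$ and $v$, such that $uy$ and $vz$ are free non-edges. Replace $uv,yz$ by $uy,vz$. There are $(1-o(1))dN$ choices, and at most $d^2$ ways to reverse the operation. It follows that also conditioning on the absence of one edge changes such probabilities by a factor $1+o(1)$.

*An identity.* Let $uv$ and $uw$ be free. Let $U$ be the set of nodes $y\ne v,w$ for which $vy$ and $wy$ are both free. Let $d_v$ count the nodes of $U$ adjacent in $\Gamma$ to $v$ but not to $w$, and define $d_w$ symmetrically. Given the rest of the graph, all ways of dividing these $d_v+d_w$ nodes between $v$ and $w$, with the same sizes, are equally likely. If $\mathcal E$ is the event that $u$ is one of these nodes, then

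$$p_{uv}-p_{uw}=\mathbb P(\mathcal E)\,\mathbb E\Big[\frac{d_v-d_w}{d_v+d_w}\,\Big|\,\mathcal E\Big].\tag{16}$$

Let $J$ count the common neighbours of $v$ and $w$ in $U$. Let $s_v=O(1)$ count the free edges from $v$ to nodes outside $U$, define $s_w$ likewise, and put $s=s_v+s_w$. Given $\mathcal E$, the crude bound yields

$$\mathbb Es=O\Big(\frac dN\Big),\qquad\mathbb E\,sJ=O\Big(\frac{d^3}{N^2}\Big),\qquad\mathbb EJ^2=O\Big(\frac{d^2}N+\frac{d^4}{N^2}\Big).\tag{17}$$

If $d\to\infty$, a union bound also gives $\mathbb P(J\ge d/4\mid\mathcal E)\le2(16ed/N)^{d/4}\le N^{-3}$.

*The case $d=N-1-c$.* Here $d_v=d-J-s_v$, so $|d_v-d_w|\le s$. For $d\le N^{1/3}$, the right side of (16) is $O(d^2/N^2)$. For larger $d$ it is $O(d/N^2)$, because $d_v+d_w\ge d$ when $J<d/4$. Both bounds are $o(1/N)$.

Since $\sum_wp_{uw}=d$, we obtain $1-p_{uv}=\varrho+o(1/N)$. Multiplying at most $2N$ such factors gives $(1+o(1))\varrho^{|F|}$, in agreement with (15).

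*The case $d=c$.* Now $d_v=A-J-s_v$ and $d_w=B-J-s_w$, where $A=c-f_v$ and $B=c-f_w$. Equation (16) first gives $p_{uv}/p_{uw}=1+O(1/c)$. Since $\sum_wp_{uw}=c-f_u$, it follows that $p_{uv}=(1+o(1))c/N$.

This argument works for any fixed bound on the degrees of $F$, so it applies after conditioning on a few more edges. Hence

$$\mathbb P(\mathcal E)=(p_{uv}+p_{uw})\Big(1-(1+o(1))\frac cN\Big),$$

$$\mathbb E[J\mid\mathcal E]=(1+o(1))\frac{c^2}N,\qquad\mathbb E[s_w-s_v\mid\mathcal E]=(B-A+o(1))\frac cN.$$

For $J<c/4$ we expand

$$\frac{d_v-d_w}{d_v+d_w}=\frac{A-B}{A+B}+\frac{s_w-s_v}{A+B}+\frac{2(A-B)J}{(A+B)^2}+O\Big(\frac{s+sJ}{c^2}+\frac{J^2}{c^3}\Big).$$

The means of the second and third terms cancel up to $o(1/N)$. By (17), the mean of the error term is $o(1/N)$. Thus

$$\frac{p_{uv}-p_{uw}}{p_{uv}+p_{uw}}=\frac{A-B}{A+B}-\frac{A-B}{2N}+o(1/N).$$

Equivalently, $p_{uv}/p_{uw}=(1+o(1/N))\rho_v/\rho_w$, where $\rho_v=(c-f_v)/(N-1-f_v)$.

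Let $\rho=(M-|F|)/(\binom N2-|F|)$. Then $\rho_w-\rho=O(1/N)$ and $\sum_w(N-1-f_w)(\rho_w-\rho)=0$. The sum of $\rho_w$ over the free partners of $u$ is therefore $(N-1-f_u)\rho+O(1/N)$. Using $\sum_wp_{uw}=c-f_u$ once more, we get

$$p_{uv}=(1+o(1/N))\frac{\rho_u\rho_v}\rho.$$

The product of these factors over the edges of $F$ is (14). ∎

### 7.2 The first two moments

Let $c\to\infty$ and $t/N\to x$. The quantity $\pi_{|F|}\prod_i(c)_{f_i}$ is the mean number of copies of $F$ in the pairing model. For a path, $\chi=2x-x^2+o(1)$. Hence

$$\mathbb EZ_t=(1+o(1))\,e^{2x-x^2}\,\mathbb EZ.\tag{18}$$

Since $\kappa\to1-2x$, this proves (a).

For the second moment, give each ordered pair of compatible paths in the pairing model the weight $\pi_{2m-k}/(\mathbb EZ)^2$. By Proposition 2 the total weight is at most $1+o(1)$. By Lemma 4, $\mathbb EZ_t^2/(\mathbb EZ)^2$ is asymptotically the weighted sum of $e^\chi$ over the pairs whose union has no parallel edges. Here $\chi$ refers to the union and is bounded. If $x=0$, then $\chi\to0$ and (b) follows. Assume $x>0$.

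By (11) we may discard the pairs with $K^\circ>4\lambda+\sqrt N$. The remaining pairs have $K=o(N)$, because $\lambda\le4N/c$. From the definition of $I$,

$$MI(K^\circ)\le K^\circ\ln^+(K^\circ/\lambda)+O(\lambda+K^\circ)=o(N),$$

so $L\le e^{o(N)}$ by (9). Deviations of order $N$ in the hypergeometric variable $\nu$ have exponentially small probability. We may thus also assume $\nu=(x^2+o(1))N$.

The union then has $(2x+o(1))N$ edges. Up to $o(N)$, it has $x^2N$ nodes of degree $4$ and $2x(1-x)N$ nodes of degree $2$, and its other nodes are isolated. Therefore $\chi=4x+o(1)$.

Given the supports and the common pairs, the two paths are independent uniform orderings of their $(x+o(1))N$ interior units. Of these units, $(x^2+o(1))N$ are single cells that belong to both paths. Two such cells that are consecutive in both orderings create parallel edges. Let $X$ count these coincidences.

In the $r$th factorial moment of $X$, disjoint coincidences contribute

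$$(1+o(1))\Big[\frac{(x^2N)^2}2\Big(\frac2{xN}\Big)^2\Big]^r\to(2x^2)^r.$$

Overlapping coincidences involve fewer than $2r$ cells and have probability $O(N^{-2r})$, so they contribute $O(1/N)$. Hence $X$ is asymptotically Poisson, and parallel edges are absent with probability at most $e^{-2x^2}+o(1)$. Consequently

$$\mathbb EZ_t^2\le(1+o(1))\,e^{4x-2x^2}(\mathbb EZ)^2=(1+o(1))(\mathbb EZ_t)^2,$$

by (18). This proves (b) and completes the proof of Theorem 1. ∎

## 8. Comparison with the geometric–Rayleigh formula

**The range of validity.** For $t=o(N)$, Theorem 1(b) and (4) give $Q_t=(1+o(1))e^{-N\Phi(x)}$ in probability. The Rayleigh exponent in (1) is the first term of (5), up to $O(x)$. The cubic correction to the exponent found in [1] is the second term. All the coefficients in (5) are positive and bounded away from zero, uniformly in $c$. When $t$ is of order $N$, the omitted terms make both approximations exponentially too large. We conclude:

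**Corollary 5.** *For any degrees $c(N)$, the ratio of $P_G^{\rm RW}(T>t)$ to the right side of (1) tends to $1$ in probability if and only if $t=o(N^{2/3})$. With the cubic correction in the exponent, it does so if and only if $t=o(N^{3/4})$.*

**The moments.** By Theorem 1(b), the agreement with (1) holds in mean, uniformly for $t\le N^{0.6}$. For larger $t$, monotonicity gives $\mathbb EQ_t\le e^{-\Omega(N^{0.2})}$. By the tail-sum formula, each fixed moment of $T$ on a single RRG is therefore asymptotic, in probability, to the moment computed from (1). The same holds for the NBW, with the geometric factor omitted.

**The retracing probability.** Suppose that $t/N\to x<1$. The ratios $Q_t/\overline Q_t$ and $Q_{t+1}/\overline Q_{t+1}$ are approximated by the same factor, whose limit is positive. Hence, in probability,

$$1-\frac{Q_{t+1}}{Q_t}=\frac{(c-2)x}{c-2x}+o(1).$$

The retracing probability is thus self-averaging even when the tail is not, and it agrees with the estimate in [1].

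Multiplying the unexpanded one-step estimates of [1] does not, however, give the exact mean tail. Their product is

$$\prod_{i=2}^{t-1}\frac{c(N-i)}{cN-2c-2i+5}=(1+o(1))\Big(1-\frac{2x}c\Big)^{2-c}\Pi_t.$$

This has the correct exponential order, but its prefactor differs from the one in (3). At $t=N$ the correct prefactor is $e$ for every degree. The product above gives $3$ for $c=3$, and $e^2$ as $c\to\infty$.

## 9. Discussion

Since $\delta_i\le0$, each additional short cycle can only lower the survival probability. A cycle of length $i$ multiplies it by $1-(1-\kappa^i)/b^i$. This effect is of order one only when the degree is bounded and the walk has covered a positive fraction of the network.

At $t=N$ the surviving trajectories are Hamilton paths, and $\kappa=-1$. Theorem 1 then shows that their number is

$$(1+o(1))\,\frac e2\,N!\,c^N(c-1)^{N-2}\,\pi_{N-1}$$

with high probability whenever $c\to\infty$. For fixed $c$ this is multiplied by $W$, to which only odd cycles contribute.

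Two known cases provide checks. At $t=N$ the constant $R$ equals $c/(c-2)$, which is the second moment ratio for Hamilton cycles in the pairing model [10]. For the complete graph, (3) gives $(1+o(1))e^{2x}\prod_{i<t}(1-i/N)$. This agrees with the exact tail $\prod_{i=2}^{t-1}(N-i)/(N-2)$.

The error in Theorem 1 is uniform over the choice of $t$ and $c$, but we have not obtained a rate. Nor have we shown that one graph satisfies the estimate for all $t$ simultaneously, or for every starting node.

## 10. Summary

We obtained the tail distribution of first hitting times of RWs and NBWs on a single RRG, with relative error $o(1)$, for every time and every degree. It is given by (2) and (3) when $t/(cN)\to0$. Otherwise it carries the additional factor $W$, which is determined by the short cycles of the graph. The geometric–Rayleigh formula is the short-time form of this result, valid exactly for $t=o(N^{2/3})$.
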